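\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\fo}{\mathfrak{o}}
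\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\bM}{\mathbf{M}}
\DeclareMathOperator{\br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{On the Brauer group of special Godeaux surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q\colon Y\to X$ be the universal cover of a complex Godeaux surface with fundamental group $\bbZ/5$. Alexandrou proved that $q^*\colon\br(X)\to\br(Y)$ is injective when $\rho(Y)=9$, and left open whether it can vanish. We show that it vanishes for the classical Godeaux surface, and on an analytically dense countable union of subvarieties of the moduli space. Outside a proper closed subset, these subvarieties have codimension four and all but countably many of their points have $\rho(Y)=13$, the next possible value. Reduction to characteristic $5$ gives an explicit condition for injectivity that does not involve the Picard number.
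\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective surface with $p_g(X)=0$. Its Brauer group $\br(X)=H^2_{\text{\'et}}(X,\bbG_m)$ is finite and depends only on the topology of $X$. Whether a given Brauer class survives on a finite \'etale cover, however, may depend on the complex structure.

For an Enriques surface and its K3 cover this was analysed by Beauville \cite{Bea}. He found a lattice-theoretic criterion, and deduced that the non-trivial class is killed exactly along a countably infinite union of hypersurfaces in the moduli space. Explicit surfaces of both kinds were given by Garbagnati and Sch\"utt \cite{GS}.

As reported in \cite{Ale}, Beauville also raised the question for Godeaux surfaces. By a \emph{Godeaux surface} we mean a minimal complex surface $X$ of general type with $p_g=0$, $K_X^2=1$ and $\pi_1(X)=\bbZ/5$. Fix a primitive fifth root of unity $\zeta$, and let $G=\langle\sigma\rangle$ act on $\bbP^3$ by
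\[
\sigma(x_1:x_2:x_3:x_4)=(\zeta x_1:\zeta^2x_2:\zeta^3x_3:\zeta^4x_4).
\]
Besides the $x_i^5$, the invariant monomials of degree five are the elements of
\[
\Sigma=\{x_1^3x_3x_4,\ x_1x_2^3x_3,\ x_2x_3^3x_4,\ x_1x_2x_4^3,\ x_1x_3^2x_4^2,\ x_1^2x_2x_3^2,\ x_2^2x_3x_4^2,\ x_1^2x_2^2x_4\}.
\]
For $a\in\bbA^8$, let $Y_a\subset\bbP^3$ be the zero locus of
\[
F_a=x_1^5+x_2^5+x_3^5+x_4^5+\sum_{m\in\Sigma}a_m\,m,
\]
and let $S\subset\bbA^8$ be the open set over which $Y_a$ is smooth. For $a\in S$, the quotient $X_a=Y_a/G$ is a Godeaux surface with universal cover $q\colon Y_a\to X_a$. The variety $S$ maps with finite fibres onto a dense open subset of the moduli space of Godeaux surfaces (see \cite{Miy,Rei}).

Since $\br(X)\cong\bbZ/5$, the map $q^*\colon\br(X)\to\br(Y)$ is either injective or zero. Alexandrou \cite[Theorem 1.1]{Ale} proved that it is injective if $\rho(Y)=9$, which holds for the very general $X$. He left open whether $q^*=0$ ever occurs. Our main result shows that it does, and describes the locus
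\[
\sH=\{a\in S \mid q^*\colon\br(X_a)\to\br(Y_a)\text{ is zero}\}.
\]

\begin{theorem}\label{thm:main}
The following hold.
\begin{enumerate}
\item The set $\sH$ is dense in $S$ for the analytic topology. It is a countable union of irreducible closed algebraic subvarieties of dimension at least $4$.
\item There is a dense Zariski open subset $U\subset S$ such that $\sH\cap U$ is a countably infinite union of irreducible closed subvarieties of $U$ of dimension exactly $4$. For all but countably many $a\in\sH\cap U$ we have $\rho(Y_a)=13$.
\item The points $a\in S$ for which $\rho(Y_a)=13$ and $q^*$ is injective are also dense for the analytic topology.
\end{enumerate}
\end{theorem}

The number $\rho(Y)$ always lies in $\{9,13,17,\dots\}$, see \eqref{eq:rho}. The bound on the Picard number in Alexandrou's theorem is therefore optimal.

\begin{corollary}
The least Picard number of the universal cover of a Godeaux surface with $q^*=0$ is $13$. When $\rho(Y)=13$, each of the two possible behaviours of $q^*$ occurs on a dense subset of the moduli space.
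\end{corollary}

We also settle the question for Godeaux's original surface, which is defined over $\bbQ$.

\begin{theorem}\label{thm:fermat}
Let $Y_0$ be the Fermat quintic and $X_0=Y_0/G$. Then $\br(X_0)$ is generated by the class of the cyclic algebra
\[
\big(\bbC(Y_0)/\bbC(X_0),\,\sigma,\,f\big),\qquad f=\frac{x_1x_4-\zeta x_2x_3}{x_1x_4-x_2x_3}.
\]
In particular, $q^*\colon\br(X_0)\to\br(Y_0)$ is zero.
\end{theorem}

In the opposite direction, injectivity can be certified from an equation, whatever the Picard number. Here we use coordinates in which $\sigma$ is the cyclic permutation of $y_0,\dots,y_4$, acting on the hyperplane $\sum y_j=0$ in $\bbP^4$.

\begin{theorem}\label{thm:five}
Let $\fo$ be a valuation ring of $\bbC$ with residue characteristic $5$. Let $F\in\fo[y_0,\dots,y_4]$ be a cyclically invariant quintic form such that $F(1,1,1,1,1)$ is a unit of $\fo$. Assume that the complex surface $\{F=\sum y_j=0\}$ has at most rational double points, and let $Y$ be its minimal resolution. Then $X=Y/G$ is a Godeaux surface and $q^*\colon\br(X)\to\br(Y)$ is injective.
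\end{theorem}

For instance, the condition on $F$ holds if its coefficients are integers whose sum is prime to $5$. The theorem also applies to Barth's quintic, which has Picard number $41$ (see Example \ref{ex:barth}).

One point remains open. Our proof does not make $U$ explicit, and we do not know whether $\sH$ has components of dimension greater than $4$ inside $S\setminus U$.

\subsection{A lattice criterion and a reduction technique}
Two of our tools apply to every smooth complex projective surface $X$ such that
\begin{equation}\label{eq:hyp}
p_g(X)=0\quad\text{and}\quad\pi_1(X)=G=\langle\sigma\rangle\text{ is cyclic of prime order }p.
\end{equation}
We continue to write $q\colon Y\to X$ for the universal cover. The first tool is a short consequence of \cite[Proposition 4.1]{Bea}. It decides the question for every Godeaux surface in terms of the lattice $\Pic(Y)\subset H^2(Y,\bbZ)$.

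\begin{proposition}\label{prp:crit}
Assume \eqref{eq:hyp}. Then $q^*\colon\br(X)\to\br(Y)$ is zero if and only if there is a class $\lambda\in\Pic(Y)$ with $q_*\lambda=0$ in $H^2(X,\bbZ)$ and $\lambda\notin(1-\sigma)H^2(Y,\bbZ)$.
\end{proposition}

The second is a degeneration argument. In \cite[Theorem 1.4]{Ale} the models are semi-stable and the degree of the cover is invertible on the base. We treat the case where the degree equals the residue characteristic. No condition on the singularities of the model is then needed.

\begin{theorem}\label{thm:red}
Assume \eqref{eq:hyp}, and let $\fo$ be a valuation ring of $\bbC$ with residue characteristic $p$. Let $\sY\to\sX$ be a finite \'etale $G$-torsor of proper $\fo$-schemes, with $\sY$ projective and with special fibres of dimension at most $2$. Suppose that $q\colon Y\to X$ is its pull-back along an $\fo$-morphism $j\colon X\to\sX$. Then $q^*\colon\br(X)\to\br(Y)$ is injective.
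\end{theorem}

\subsection{Outline of the proofs}
By Proposition \ref{prp:crit}, the set $\sH$ is the part of the Noether--Lefschetz locus of $S$ that belongs to certain congruence classes modulo $5$. Its density follows from Green's infinitesimal argument (see \cite{CHM} and \cite[Proposition 5.20]{Voi}), carried out in the invariant family and within one congruence class. To control dimensions and Picard numbers, we compute the generic Mumford--Tate group at the Fermat point. We then apply the geometric Zilber--Pink theorem of Baldi, Klingler and Ullmo \cite{BKU}, as they do for the full family of surfaces in $\bbP^3$ in \cite{BKU2}.

For Theorem \ref{thm:fermat}, we restrict a combination of four lines to two invariant plane sections. The restrictions lie in different components of the kernel of the norm map, an invariant familiar from Prym varieties \cite{Mum}.

Theorem \ref{thm:red} rests on the vanishing of $H^i(-,\bbZ/p)$ above the dimension in characteristic $p$. For the special behaviour of $p$-torsion Brauer classes at places over $p$, compare \cite{BN}. To deduce Theorem \ref{thm:five}, we use quintics with a free $\bbZ/5$-action in characteristic $5$, as in \cite{Mir} and \cite[\S3]{RS}.

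\section{Preliminaries}

\subsection{Conventions and notations}
Cohomology with finite coefficients is \'etale cohomology, which over $\bbC$ we identify with singular cohomology. We identify $\mu_p$ with $\bbZ/p$ over $\bbC$. A valuation ring of $\bbC$ is one with fraction field $\bbC$. Such a ring is henselian and has algebraically closed residue field. The special fibre of a scheme $\sW$ over it is denoted by $\sW_0$.

\subsection{Cyclic covers and the Brauer group}
Assume \eqref{eq:hyp}. The exponential sequence gives $\Pic(X)=H^2(X,\bbZ)$ and $\br(X)\cong H^3(X,\bbZ)\cong\bbZ/p$. The torsion subgroup of $H^2(X,\bbZ)$ has order $p$, and we fix a generator $\tau$. Put
\[
L=H^2(Y,\bbZ),\qquad \Lambda=\ker(1+\sigma+\dots+\sigma^{p-1})\subset L.
\]
The group $L$ is torsion-free and $\Pic(Y)=L\cap H^{1,1}(Y)$. As $q^*q_*=\sum\sigma^i$ and the kernel of $q^*$ on $H^2(X,\bbZ)$ is $\langle\tau\rangle$, we have $\Lambda=q_*^{-1}\langle\tau\rangle$. Moreover, $\Lambda$ is a torsion-free module over the ring of integers $\bbZ[\zeta_p]$ of the $p$-th cyclotomic field. Let $r(Y)$ be the rank of $\Lambda\cap\Pic(Y)$ over this ring. Then
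\begin{equation}\label{eq:rho}
\rho(Y)=b_2(X)+(p-1)\,r(Y).
\end{equation}
For a Godeaux surface this reads $\rho(Y)=9+4r(Y)$. We shall use the two subsets
\[
\Lambda_0=\{\lambda\in\Lambda\mid q_*\lambda=0,\ \lambda\notin(1-\sigma)L\},\qquad
\Lambda_1=\{\lambda\in\Lambda\mid q_*\lambda\neq0\}.
\]

\begin{lemma}\label{lem:cosets}
Both $\Lambda_0$ and $\Lambda_1$ are non-empty unions of cosets of $p\Lambda$.
\end{lemma}

\begin{proof}
Since $Y$ is simply connected, the Cartan--Leray spectral sequence in integral homology yields an exact sequence
\[
H_3(X)\to H_3(G)\to H_2(Y)_G\to H_2(X)\to H_2(G).
\]
Here $H_3(X)\cong H^1(X)=0$, $H_3(G)\cong\bbZ/p$ and $H_2(G)=0$. By Poincar\'e duality we obtain
\[
0\to\bbZ/p\to L/(1-\sigma)L\xrightarrow{q_*}H^2(X,\bbZ)\to0.
\]
So both sets are non-empty unions of cosets of $(1-\sigma)L$. For $x\in\Lambda$ we have $px=\sum_i(1-\sigma^i)x$, whence $p\Lambda\subset(1-\sigma)L$.
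\end{proof}

\begin{proposition}[{\cite[Proposition 4.1]{Bea}}]\label{prp:bea}
Let $q\colon Y\to X$ be a cyclic \'etale cover of smooth complex projective varieties with group $\langle\sigma\rangle$, and let $\Nm\colon\Pic(Y)\to\Pic(X)$ be the norm map. Then the kernel of $q^*\colon\br(X)\to\br(Y)$ is isomorphic to $\ker(\Nm)/(1-\sigma)\Pic(Y)$.
\end{proposition}

\subsection{Hodge loci}
Consider a polarized integral variation of Hodge structures of weight two on a smooth connected quasi-projective variety $S$. By \cite{CDK}, each connected component of the space of pairs $(a,\lambda)$, where $\lambda$ is an integral class of type $(1,1)$ at $a$, is an algebraic variety that is finite over $S$. There are countably many such components.

For an irreducible closed subvariety $Z\subset S$, let $\bM_Z$ be its generic Mumford--Tate group and $D_Z$ the associated Mumford--Tate domain (see \cite{GGK}). One calls $Z$ \emph{special} if it is maximal among the irreducible closed subvarieties with this generic group. We need the following case of the geometric Zilber--Pink theorem.

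\begin{theorem}[{\cite[Theorem 3.1]{BKU}}]\label{thm:bku}
Assume that the period map is an immersion and that the adjoint group of $\bM_S$ is $\bbQ$-simple. Then the special subvarieties $Z\subset S$ of positive dimension with
\[
\dim D_Z-\dim Z<\dim D_S-\dim S
\]
all lie in one proper closed algebraic subset of $S$.
\end{theorem}

Indeed, these subvarieties are atypical of positive period dimension in the sense of \cite{BKU}. If their union were Zariski dense, then by the cited theorem either $S$ would be atypical in itself, or the adjoint group would be a non-trivial product.

To verify simplicity we use a standard fact on Lie algebras.

\begin{lemma}\label{lem:katz}
Let $V$ be a complex vector space of odd dimension. If a semisimple subalgebra of $\fsl(V)$ acts irreducibly and contains a nilpotent element of rank one, then it equals $\fsl(V)$.
\end{lemma}

\begin{proof}
The exponential of that element is a pseudo-reflection of determinant $1$ which normalizes the subalgebra. By \cite[Theorem 1.4]{Kat}, the subalgebra is then $\fsl(V)$ or $\mathfrak{sp}(V)$. The second case requires even dimension.
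\end{proof}

\section{Main Technical Results}

Throughout this section $X$ satisfies \eqref{eq:hyp}. Proposition \ref{prp:crit} is the first part of the following statement.

\begin{proposition}\label{prp:crit2}
The map $q^*\colon\br(X)\to\br(Y)$ is zero if and only if $\Pic(Y)$ meets $\Lambda_0$. It is injective if $r(Y)=0$, and also if $r(Y)=1$ and $\Pic(Y)$ meets $\Lambda_1$.
\end{proposition}

\begin{proof}
Let $x\in L$ be such that $(1-\sigma)x$ has type $(1,1)$. Then $x^{0,2}$ is $\sigma$-invariant, so it vanishes because $p_g(X)=0$. Hence $x\in\Pic(Y)$, and
\[
\Pic(Y)\cap(1-\sigma)L=(1-\sigma)\Pic(Y).
\]
The norm map is the restriction of $q_*$ to $\Pic(Y)$. The first claim now follows from Proposition \ref{prp:bea}.

Put $P=\Lambda\cap\Pic(Y)$. If $r(Y)=0$, then $P=0$, which misses $\Lambda_0$. If $r(Y)=1$, then $P$ is an invertible $\bbZ[\zeta_p]$-module, so $P/(1-\sigma)P$ has order $p$. If moreover $P$ meets $\Lambda_1$, the map $P/(1-\sigma)P\to\langle\tau\rangle$ induced by $q_*$ is non-zero, hence injective. Thus $P$ misses $\Lambda_0$.
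\end{proof}

\begin{remark}
The case $r(Y)=0$ recovers \cite[Theorem 1.1]{Ale}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:red}]
We first note that every proper $\fo$-scheme $\sW$ satisfies
\begin{equation}\label{eq:van}
H^i(\sW,\bbZ/p)=0\quad\text{for } i>\dim\sW_0.
\end{equation}
By proper base change \cite[XII, 5.5]{SGA4}, this group is $H^i(\sW_0,\bbZ/p)$. It vanishes by the Artin--Schreier sequence, because Frobenius minus the identity is surjective on the finite-dimensional spaces $H^n(\sW_0,\sO)$.

Denote the torsor $\sY\to\sX$ by $\pi$. Let $\chi\in H^1(\sX,\bbZ/p)$ be its class and $u\in H^2(\sX,\bbZ/p)$ the Bockstein of $\chi$. The class $j^*\chi$ is non-zero and $H^1(X,\bbZ)=0$, so the integral Bockstein of $j^*\chi$ generates $\langle\tau\rangle$. After replacing $\tau$ by a multiple, we may thus assume that $j^*u=\bar\tau$, the reduction of $\tau$ modulo $p$.

Let $\sK$ be the kernel of the trace map $\pi_*\bbZ/p\to\bbZ/p$. It is the local system attached to the augmentation ideal of $\bbF_p[G]$, so it is an iterated extension of constant sheaves $\bbZ/p$. By \eqref{eq:van} we get $H^3(\sX,\sK)=0$. Hence $u=\pi_*t$ for some $t\in H^2(\sY,\bbZ/p)$. The pull-back $t_Y$ of $t$ to $Y$ satisfies
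\begin{equation}\label{eq:push}
q_*t_Y=\bar\tau.
\end{equation}

We claim that $t_Y$ is orthogonal to all divisor classes. Let $C\subset Y$ be an integral curve, and let $\sC$ be the scheme-theoretic image of $C\to\sY\subset\bbP^n_\fo$. The graded pieces of the homogeneous coordinate ring of $\sC$ are finitely generated torsion-free $\fo$-modules, hence free. So the two fibres of $\sC$ have the same Hilbert polynomial, and $\dim\sC_0\leq1$. By \eqref{eq:van} we have $t|_\sC=0$. Therefore $t_Y|_C=0$, which proves the claim.

Finally, consider the Kummer sequence
\[
0\to\Pic(X)/p\to H^2(X,\bbZ/p)\to\br(X)\to0.
\]
The hyperplane $\Pic(X)/p$ is orthogonal to $\bar\tau$, since $\tau$ is torsion. As $\bar\tau\neq0$ and the cup product is perfect, it equals $\bar\tau^\perp$. Let $\alpha\in\br(X)$ satisfy $q^*\alpha=0$, and lift it to $\tilde\alpha\in H^2(X,\bbZ/p)$. Then $q^*\tilde\alpha$ is the class of a divisor. By \eqref{eq:push} and the claim,
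\[
\tilde\alpha\cdot\bar\tau=q^*\tilde\alpha\cdot t_Y=0.
\]
Hence $\tilde\alpha\in\Pic(X)/p$, that is, $\alpha=0$.
\end{proof}

\section{The Mumford--Tate Group and a Density Argument}

We return to the family $(Y_a)_{a\in S}$. The lattices $\Lambda$ lie in the primitive cohomology and form a polarized variation of Hodge structures on $S$. Write $\Lambda_\bbC=V_1\oplus\dots\oplus V_4$, where $V_i$ is the $\zeta^i$-eigenspace of $\sigma^*$ and indices are read modulo $5$. The cup product identifies $V_{-i}$ with the dual of $V_i$. From $b_2(Y_a)=53$ and $b_2(X_a)=9$ we get $\dim V_i=11$.

Let $R$ be the Jacobian ring of $F_a$; its socle is $R_{12}$. We use the following results of Griffiths and Carlson--Griffiths (see \cite[Chapter 6]{Voi}). With $\Omega$ the standard generator of $\Omega^3_{\bbP^3}(4)$, the map $h\mapsto\Res(h\Omega/F_a^{n+1})$ identifies $R_{5n+1}$ with $H^{2-n,n}_{\rm prim}(Y_a)$. Up to non-zero constants, the cup product is given by multiplication into $R_{12}$, and the differential of the period map in the direction $g\in R_5$ is multiplication by $g$.

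Give $x_i$ the weight $i\in\bbZ/5$. Since $\Omega$ has weight zero, $V_i$ corresponds to the elements of weight $i$. In particular $V_i^{2,0}$ is spanned by $\omega_i=\Res(x_i\Omega/F_a)$, and $V_i$ has Hodge numbers $(1,9,1)$.

\begin{lemma}\label{lem:imm}
The period map of $\Lambda$ on $S$ is an immersion.
\end{lemma}

\begin{proof}
The invariant quintics in the Jacobian ideal are spanned by the four forms $x_i\,\partial F_a/\partial x_i$. Each is $5x_i^5$ plus a combination of elements of $\Sigma$. So $\Sigma$ is a basis of $R_5^G$, and $T_aS=R_5^G$. An element $g$ in the kernel of the differential satisfies $x_ig=0$ in $R$ for all $i$. It then lies in the socle, and so it is zero.
\end{proof}

At the Fermat point $a=0$ we have $R=\bbC[x_1,\dots,x_4]/(x_1^4,\dots,x_4^4)$, and the diagonal group $\Gamma=\mu_5^4$ acts on $Y_0$. The primitive cohomology is a sum of pairwise non-isomorphic eigenlines $V(\beta)$ for $\Gamma$. They are indexed by the $\beta\in\{1,2,3,4\}^4$ with $|\beta|=\sum\beta_i\in\{5,10,15\}$. The line $V(\beta)$ has character $\beta$ and corresponds to the monomial $\prod x_i^{\beta_i-1}$. It has type $(2,0)$, $(1,1)$ or $(0,2)$ according as $|\beta|$ is $5$, $10$ or $15$. Its weight is $w(\beta)=\sum i\beta_i\bmod5$.

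\begin{proposition}\label{prp:mt}
The derived group of $\bM_S$ over $\bbC$ is $\SL(V_1)\times\SL(V_2)$. The adjoint group of $\bM_S$ is $\bbQ$-simple, and $\dim D_S=38$.
\end{proposition}

\begin{proof}
We regard $\bM_S$ as acting on the fibre at $a=0$. Let $\fg$ be its complex Lie algebra and $\fg'=[\fg,\fg]$. The algebra $\fg$ is reductive and preserves each $V_i$. It contains the operator defining the Hodge grading, as well as the image of the differential of the period map. The group $\Gamma$ acts on the whole family, commutes with $G$ and fixes $0\in S$. Hence it normalizes $\fg$. Since $\fg'$ respects the cup product, it embeds in $\fsl(V_1)\oplus\fsl(V_2)$.

\emph{Step 1: each $V_i$ is an irreducible $\fg$-module.} Decompose $V_i$ into irreducible submodules. Each of them is the sum of its Hodge components, so exactly one contains the line $V_i^{2,0}$. Call it $U_i$. It is the submodule generated by $V_i^{2,0}$. It is therefore $\Gamma$-stable, and so it is a sum of lines $V(\beta)$.

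Suppose that $w(\beta)=i$, $|\beta|=10$ and $\beta_i\geq2$. Then the monomial of $V(\beta)$ is $x_im$ for some $m\in\Sigma$, so $V(\beta)\subset U_i$. There are seven such $\beta$, one for each $m\in\Sigma$ not divisible by $x_i^3$. Thus $\dim U_i\geq8$, and $U_i$ is the only irreducible submodule of $V_i$ of dimension greater than $5$.

An automorphism of $\bbC$ with $\zeta\mapsto\zeta^t$ acts on $\Lambda\otimes\bbC$ and preserves $\fg$, because $\bM_S$ is defined over $\bbQ$. It carries $V_1$ to $V_t$, hence $U_1$ to $U_t$, and it carries $V(\beta)$ to $V(t\beta)$. Here the entries of $t\beta$ are reduced modulo $5$.

Assume that some $V(\beta)\subset V_1$ is not contained in $U_1$. Then $V(t\beta)\not\subset U_t$ for $t=1,\dots,4$. So none of these four lines has type $(2,0)$. They are permuted by complex conjugation, so they all have type $(1,1)$. By what we showed above, the $t$-th entry of $t\beta$ must equal $1$, that is, $t\beta_t\equiv1\bmod5$ for every $t$. Summing over $t$ gives $w(\beta)=4$, whereas $w(\beta)=1$. Hence $U_1=V_1$, and by conjugation $U_t=V_t$ for all $t$.

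\emph{Step 2: $\fg'$ maps onto both $\fsl(V_1)$ and $\fsl(V_2)$.} Let $\vartheta\in\fg$ be the differential of the period map in the direction $m=x_1^3x_3x_4$. It has Hodge type $(-1,1)$, so it is nilpotent and lies in $\fg'$. Its component $V_i^{2,0}\to V_i^{1,1}$ is non-zero exactly when $x_im\neq0$ in $R$, that is, when $i\neq1$. Its component $V_i^{1,1}\to V_i^{0,2}$ is, up to sign, the transpose of $V_{-i}^{2,0}\to V_{-i}^{1,1}$. Therefore
\begin{equation}\label{eq:ranks}
\vartheta\text{ has rank one on }V_1\text{ and rank two on }V_2.
\end{equation}
By Step 1 and Schur's lemma, $\fg'$ acts irreducibly on $V_1$. As $\dim V_1=11$, Lemma \ref{lem:katz} shows that $\fg'$ maps onto $\fsl(V_1)$. Conjugation gives the same for $V_2$.

\emph{Step 3: conclusion.} By Goursat's lemma, $\fg'$ is either $\fsl(V_1)\oplus\fsl(V_2)$ or the graph of an isomorphism between the two summands. Every automorphism of $\fsl_{11}$ is a conjugation, possibly composed with $A\mapsto-A^{\mathsf T}$, and so preserves the rank of matrices. Thus \eqref{eq:ranks} rules out the second case.

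An automorphism of $\bbC$ with $\zeta\mapsto\zeta^2$ exchanges $V_1\oplus V_4$ and $V_2\oplus V_3$. It therefore exchanges the two simple factors, which proves simplicity over $\bbQ$. Finally, $\dim D_S=\dim\fg^{-1,1}+\dim\fg^{-2,2}$, and each factor contributes $9+9+1=19$.
\end{proof}

\begin{proposition}\label{prp:dim}
There is a dense Zariski open subset $U\subset S$ with the following property. Let $Z\subset S$ be an irreducible closed subvariety of positive dimension that meets $U$, and let $r$ be the value of $r(Y_a)$ at a very general point of $Z$. Then $\dim Z\leq8-4r$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:imm} and Proposition \ref{prp:mt}, Theorem \ref{thm:bku} applies. Let $U$ be the complement of the closed set that it provides. Replacing $Z$ by a special subvariety that contains it and has the same generic Mumford--Tate group does not change $r$. So we may assume that $Z$ is special.

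Let $P\subset\Lambda_\bbQ$ be the space of Hodge classes at a very general point of $Z$. The group $\bM_Z$ acts on $P$ by scalars and preserves the spaces $T_i=V_i\cap P^\perp$, which have Hodge numbers $(1,9-r,1)$. The parts of type $(-1,1)$ and $(-2,2)$ of its Lie algebra embed in those of $\fsl(T_1)\oplus\fsl(T_2)$. Consequently
\[
\dim D_Z\leq2\big(2(9-r)+1\big)=38-4r.
\]
As $Z$ meets $U$, we have $\dim D_Z-\dim Z\geq38-8$. The two inequalities give the claim.
\end{proof}

\begin{proposition}\label{prp:dense}
Let $\Delta\subset S$ be a non-empty, connected and simply connected subset that is open for the analytic topology, and trivialize $\Lambda$ over $\Delta$. Then every coset of $5\Lambda$ contains a class that has type $(1,1)$ at some point of $\Delta$.
\end{proposition}

\begin{proof}
For $\lambda\in\Lambda_\bbC$, consider the holomorphic map
\begin{equation}\label{eq:per}
\varphi_\lambda\colon\Delta\to\bbC^4,\qquad a\mapsto\big(\lambda\cdot\omega_i(a)\big)_{i=1,\dots,4}.
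\end{equation}
A real class $\lambda$ has type $(1,1)$ at $a$ if and only if $\varphi_\lambda(a)=0$. If $\lambda$ has type $(1,1)$ at $a$ and corresponds to $h\in R_6$, then the differential of $\varphi_\lambda$ at $a$ is, up to non-zero constants,
\begin{equation}\label{eq:diff}
R_5^G\to(R_{12})^4,\qquad g\mapsto(x_1gh,\,x_2gh,\,x_3gh,\,x_4gh).
\end{equation}

We show that \eqref{eq:diff} is surjective for a suitable $h$ at $a=0$. Let $m_1,\dots,m_4$ be the four elements of $\Sigma$ not divisible by a cube, and put
\[
h=\sum_{i=1}^4\frac{(x_1x_2x_3x_4)^3}{x_im_i}.
\]
The $i$-th summand is a monomial of weight $-i\neq0$, so $h$ represents a class in $\Lambda_\bbC$. Its product with $x_jm_l$ is non-zero in $R$ exactly when $x_jm_l=x_im_i$. Comparing weights gives $j=i$, and then $l=i$. So \eqref{eq:diff} sends $m_1,\dots,m_4$ to a basis.

Surjectivity of \eqref{eq:diff} is a Zariski open condition on the total space of the algebraic vector bundle over $S$ with fibres $\Lambda^{1,1}$. It therefore holds for some class over some point $a_1\in\Delta$. Real classes are Zariski dense in the fibre, so it holds for a real class $\lambda_1$ of type $(1,1)$ at $a_1$.

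Thus $\varphi_{\lambda_1}$ vanishes and is submersive at $a_1$. By the implicit function theorem, $\varphi_\lambda$ has a zero in $\Delta$ for all $\lambda$ in a neighbourhood of $\lambda_1$ in $\Lambda_\bbR$. The same then holds on the open cone spanned by this neighbourhood. This cone contains balls of arbitrarily large radius, so it meets every coset of $5\Lambda$.
\end{proof}

\section{Main Application: The Vanishing Locus}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The subsets $\Lambda_0$ and $\Lambda_1$ depend only on the topology of the cover, so they are preserved by parallel transport over $S$. For $\epsilon\in\{0,1\}$, let $\sH_\epsilon$ be the set of $a\in S$ such that $\Pic(Y_a)$ meets $\Lambda_\epsilon$. By Proposition \ref{prp:crit2} we have $\sH=\sH_0$.

By Lemma \ref{lem:cosets} and Proposition \ref{prp:dense}, each $\sH_\epsilon$ is dense for the analytic topology. Now consider the space of pairs $(a,\lambda)$ with $\lambda\in\Lambda_\epsilon$ of type $(1,1)$ at $a$. It has countably many irreducible components, each algebraic and finite over $S$. Locally it is cut out in $S$ by the four equations \eqref{eq:per}, so each component has dimension at least $4$. Their images $Z$ are irreducible closed subvarieties of $S$ of dimension at least $4$, and their union is $\sH_\epsilon$. This proves (1).

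Let $U$ be as in Proposition \ref{prp:dim}. Since $0\notin\Lambda_\epsilon$, we have $r(Y_a)\geq1$ along each $Z$. If $Z$ meets $U$, then $\dim Z\leq4$, and hence $\dim Z=4$. Infinitely many distinct $Z$ meet $U$, because $\sH_\epsilon$ is dense.

Next, the set of points with $r(Y_a)\geq2$ is a countable union of irreducible closed subvarieties. This follows from the algebraicity of Hodge loci, applied to pairs of classes in $\Lambda$ that are independent over $\bbZ[\zeta]$. By Proposition \ref{prp:dim}, any of these subvarieties that meets $U$ is a point. So the set
\[
E=\{a\in U\mid r(Y_a)\geq2\}
\]
is countable. At every point of $(\sH_\epsilon\cap U)\setminus E$ we have $r(Y_a)=1$, that is, $\rho(Y_a)=13$. For $\epsilon=0$ this completes the proof of (2).

The set $\sH_1\cap U$ is a dense union of four-dimensional varieties, so it stays dense after removing the countable set $E$. At the remaining points $q^*$ is injective, by Proposition \ref{prp:crit2}. This proves (3).
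\end{proof}

\section{Application II: The Classical Godeaux Surface}

In this section $Y=Y_0$ and $X=X_0$, and $\sigma$ acts on divisors by direct image. For $d\in\bbZ/5$, the Fermat quintic contains the lines
\[
A_d=\{x_1+\zeta^dx_2=x_3+x_4=0\},\qquad B_d=\{x_1+\zeta^dx_3=x_2+x_4=0\}.
\]
Both lie on the invariant quadric $x_1x_4=\zeta^dx_2x_3$. Their ten translates under $G$ are distinct, so for degree reasons they form the divisor cut out on $Y$ by this quadric. Setting $D=A_1+B_1-A_0-B_0$, we find
\begin{equation}\label{eq:norm}
\sum_{i=0}^4\sigma^iD=\dv_Y(f),
\end{equation}
where $f\in\bbC(X)$ is the function in Theorem \ref{thm:fermat}.

\begin{lemma}\label{lem:D}
The divisor $D$ is not linearly equivalent to $\sigma E-E$ for any divisor $E$ on $Y$.
\end{lemma}

\begin{proof}
For $i=1,2$, let $C_i=Y\cap\{x_i=0\}$. This is a smooth plane quintic on which $G$ acts freely. Since $G$ is cyclic, a line bundle on $C_i$ whose class is invariant admits a $G$-linearization. It then descends to $C_i/G$, and so its degree is divisible by $5$.

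The lines meet these curves transversally, in the points
\begin{align*}
A_d\cap C_1&=(0:0:-1:1),&B_d\cap C_1&=(0:-1:0:1),\\
A_d\cap C_2&=(0:0:-1:1),&B_d\cap C_2&=(-\zeta^d:0:1:0)\eqqcolon P_d.
\end{align*}
We have $\sigma P_d=P_{d-2}$, hence $P_1=\sigma^2P_0$. It follows that
\[
D|_{C_1}=0,\qquad D|_{C_2}=P_1-P_0=(\sigma-1)(P_0+\sigma P_0).
\]

Suppose that $D\sim\sigma E-E$. Then the classes of $E|_{C_1}$ and of $E|_{C_2}-P_0-\sigma P_0$ are invariant. Therefore $E\cdot C_1\equiv0$ and $E\cdot C_2\equiv2$ modulo $5$. This is impossible, since $C_1$ and $C_2$ are linearly equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fermat}]
Let $\alpha\in\br(\bbC(X))$ be the class of the cyclic algebra. Since $q$ is \'etale, the residue of $\alpha$ along a prime divisor $T\subset X$ is, up to sign, $v_T(f)$ times the class of the restricted cover in $H^1(\bbC(T),\bbZ/5)$. By \eqref{eq:norm}, $v_T(f)\neq0$ only if $T$ is the image of a line. In that case $q^{-1}(T)$ has five components, so the class of the cover is trivial. All residues vanish, and purity gives $\alpha\in\br(X)$ (see \cite[\S3.7]{CTS}). The algebra is split by $\bbC(Y)$, and $\br(Y)$ injects into $\br(\bbC(Y))$. Hence $q^*\alpha=0$.

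It remains to show that $\alpha\neq0$. Otherwise $f$ is the norm of some $g\in\bbC(Y)^*$. By \eqref{eq:norm}, the divisor $D-\dv(g)$ is then killed by $\sum\sigma^i$. The group of divisors on $Y$ is a direct sum of copies of $\bbZ$ and $\bbZ[G]$. So $D-\dv(g)=\sigma E-E$ for some divisor $E$, contradicting Lemma \ref{lem:D}. Thus $\alpha$ generates $\br(X)\cong\bbZ/5$.
\end{proof}

\section{Application III: Reduction Modulo Five}

\begin{proof}[Proof of Theorem \ref{thm:five}]
Let $k$ be the residue field of $\fo$, and let $\sY\subset\bbP^4_\fo$ be defined by $F=\sum y_j=0$. In characteristic $5$ the cyclic permutation has a single fixed point in $\bbP^4_k$, namely $(1:1:1:1:1)$. This point lies on the hyperplane $\sum y_j=0$, and $F$ does not vanish there. Hence $\sY_0$ is a surface on which $\sigma$ has no fixed point.

The fixed scheme of $\sigma$ on $\sY$ is proper over $\fo$ and has empty special fibre, so it is empty. Since $G$ has prime order, it acts freely on $\sY$. The quotient $\sY\to\sX=\sY/G$ is therefore a finite \'etale $G$-torsor of proper $\fo$-schemes.

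The action lifts to a free action on $Y$. As the minimal resolution of a quintic with rational double points, $Y$ is a simply connected minimal surface of general type with $K_Y^2=\chi(\sO_Y)=5$. So $X=Y/G$ is a Godeaux surface. The equivariant morphism $Y\to\sY$ induces a morphism $X\to\sX$, along which $\sY\to\sX$ pulls back to $q$. Theorem \ref{thm:red} now applies.
\end{proof}

\begin{example}\label{ex:barth}
Let $s_n$ and $e_n$ be the power sums and the elementary symmetric polynomials in $y_0,\dots,y_4$. Barth's quintic is the smooth surface
\[
s_1=\tfrac56\,c\,s_2s_3+s_5=0,\qquad\text{where } c=-\frac{2}{b+2}\ \text{ and }\ b^4-b^3+1=0.
\]
Rams and Sch\"utt \cite[Theorem 2.2]{RS} proved that it has Picard number $41$. Modulo $s_1$, Newton's identities give $s_2=-2e_2$, $s_3=3e_3$ and $s_5=5(e_5-e_2e_3)$. So the surface is cut out on $s_1=0$ by
\[
F=e_5-(1+c)\,e_2e_3,\qquad\text{with}\quad F(1,1,1,1,1)=1-100(1+c).
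\]
The polynomial $T^4-T^3+1$ is irreducible over $\bbQ$, and it is not congruent to $(T+2)^4$ modulo $5$. Hence $b+2$ is a unit at some place of $\bbQ(b)$ above $5$. Extend this place to a valuation ring $\fo$ of $\bbC$. Then $c\in\fo$, and $F(1,1,1,1,1)$ is a unit. By Theorem \ref{thm:five}, the map $q^*$ is injective for the Godeaux quotient of Barth's quintic.
\end{example}

\begin{thebibliography}{BKU2}

\bibitem[Ale]{Ale} T. Alexandrou, \emph{On the Brauer group of a generic Godeaux surface}, arXiv:2207.08042.

\bibitem[BKU]{BKU} G. Baldi, B. Klingler and E. Ullmo, \emph{On the distribution of the Hodge locus}, Invent. Math. 235 (2024); arXiv:2107.08838.

\bibitem[BKU2]{BKU2} G. Baldi, B. Klingler and E. Ullmo, \emph{Non-density of the exceptional components of the Noether--Lefschetz locus}, arXiv:2312.11246.

\bibitem[Bea]{Bea} A. Beauville, \emph{On the Brauer group of Enriques surfaces}, Math. Res. Lett. 16 (2009); arXiv:0902.3721.

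\bibitem[BN]{BN} M. Bright and R. Newton, \emph{Evaluating the wild Brauer group}, Invent. Math. 234 (2023).

\bibitem[CDK]{CDK} E. Cattani, P. Deligne and A. Kaplan, \emph{On the locus of Hodge classes}, J. Amer. Math. Soc. 8 (1995).

\bibitem[CHM]{CHM} C. Ciliberto, J. Harris and R. Miranda, \emph{General components of the Noether--Lefschetz locus and their density in the space of all surfaces}, Math. Ann. 282 (1988).

\bibitem[CTS]{CTS} J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov, \emph{The Brauer--Grothendieck group}, Springer, 2021.

\bibitem[GS]{GS} A. Garbagnati and M. Sch\"utt, \emph{Enriques surfaces: Brauer groups and Kummer structures}, Michigan Math. J. 61 (2012).

\bibitem[GGK]{GGK} M. Green, P. Griffiths and M. Kerr, \emph{Mumford--Tate groups and domains}, Ann. of Math. Stud. 183, Princeton University Press, 2012.

\bibitem[Kat]{Kat} N. M. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Stud. 124, Princeton University Press, 1990.

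\bibitem[Mir]{Mir} R. Miranda, \emph{Nonclassical Godeaux surfaces in characteristic five}, Proc. Amer. Math. Soc. 91 (1984).

\bibitem[Miy]{Miy} Y. Miyaoka, \emph{Tricanonical maps of numerical Godeaux surfaces}, Invent. Math. 34 (1976).

\bibitem[Mum]{Mum} D. Mumford, \emph{Prym varieties I}, in: Contributions to analysis, Academic Press, 1974.

\bibitem[RS]{RS} S. Rams and M. Sch\"utt, \emph{The Barth quintic surface has Picard number 41}, arXiv:1107.2210.

\bibitem[Rei]{Rei} M. Reid, \emph{Surfaces with $p_g=0$, $K^2=1$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 25 (1978).

\bibitem[SGA4]{SGA4} M. Artin, A. Grothendieck and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Tome 3, Lecture Notes in Math. 305, Springer, 1973.

\bibitem[Voi]{Voi} C. Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge University Press, 2003.

\end{thebibliography}
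\end{document}
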